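\documentclass[aps,prd,floatfix]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\avk}{\langle k_\perp^2\rangle}
\newcommand{\avp}{\langle p_\perp^2\rangle}
\newcommand{\avPT}{\langle P_T^2\rangle}
\newcommand{\tf}{\tilde f}
\newcommand{\tD}{\tilde D}
\newcommand{\tK}{\tilde K}
\newcommand{\hx}{\hat x}
\newcommand{\hz}{\hat z}

\begin{document}

\title{Unpolarised Transverse Momentum Dependent Functions and their Evolution Kernel from Recoil-Weighted SIDIS Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
SIDIS multiplicities determine only the convolution of a transverse momentum dependent distribution with a fragmentation function. We show that the two are separated by weighting each hadron with the total transverse momentum of the current hemisphere. At leading power and to all orders in $\alpha_s$, the weighted multiplicity is obtained from the ordinary one by differentiating the distribution alone with respect to the impact parameter. No new soft function and no non-global logarithm appears, owing to a reflection symmetry of the soft factor. The shapes of both functions then follow from ratios of data, without a Gaussian or any other parameterisation. The dependence on the position of the hemisphere boundary gives the derivative of the Collins--Soper kernel at a single value of $Q^2$. We check the result against the full ${\cal O}(\alpha_s)$ cross section and find weights which cancel its linear power corrections at that order. The observable has still to be measured, and no fit is presented.
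\end{abstract}

\maketitle

\section{Introduction}

The transverse motion of quarks in a nucleon, and that of hadrons in a quark jet, are described by transverse momentum dependent distribution and fragmentation functions (TMD-PDFs and TMD-FFs, or TMDs). Both enter Semi Inclusive Deep Inelastic Scattering (SIDIS), $\ell N\to\ell' hX$, when the transverse momentum $P_T$ of the hadron is small compared with $Q$~\cite{JMY,Collins,EIS}. Their dependence on energy is governed by a third non-perturbative function, the Collins--Soper kernel.

Anselmino, Boglione, Gonzalez, Melis and Prokudin~\cite{ABGMP} fitted the HERMES~\cite{HERMES} and COMPASS~\cite{COMPASS} multiplicities with Gaussian TMDs of constant widths; see also Ref.~\cite{Signori}. From the HERMES data they obtained $\avk=0.57\pm0.08$ GeV$^2$ and $\avp=0.12\pm0.01$ GeV$^2$. They stressed that the data measure only $\avp+z^2\avk$, so that the individual values depend on the parameterisation. They could reach no firm conclusion on the scale evolution, and the COMPASS data required an empirical normalisation factor.

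Present extractions include evolution at high logarithmic order and flavour dependence~\cite{MAP,ART}. They disentangle the TMDs by adding Drell--Yan data and choosing functional forms; the limits of a non-parametric inversion are studied in Ref.~\cite{pixel}. The hadron can be replaced by a jet~\cite{WTA,LRVY} or by an event axis~\cite{KSZ,MSW,axis}, but the TMD-FF is then traded for a jet or soft function whose own hadronisation effects must be modelled. Closest to our aim, Liu and Zhu~\cite{LiuZhu} related the transverse moments of TMD-PDFs and TMD-FFs, separately, to energy correlators, up to perturbative corrections. The kernel can be obtained from data without a model by comparing cross sections at different values of $Q$~\cite{BMV}.

In this paper we show that all three functions can be obtained from SIDIS at one value of $Q$. The additional measurement is the recoil, by which we mean the vector sum of the transverse momenta of all hadrons above a given rapidity. Our main results are Eqs.~(\ref{N}) and (\ref{kernel}). They involve only the standard, soft-subtracted TMDs, as functions of the impact parameter, and they receive no radiative corrections at leading power. To our knowledge they are new.

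Several of the ingredients are not. The balance of transverse momentum between current and target jets was studied by EMC~\cite{EMC}, and Bessel weighting was introduced for SIDIS in Ref.~\cite{Bessel}. Soft functions which record the transverse momentum of each hemisphere occur in jet broadening~\cite{BBN,CJNR}. Boost invariance of the soft energy flow was exploited in Ref.~\cite{LeeSterman}, and energy flow measurements in the soft sector of the back-to-back correlator are considered in Ref.~\cite{multipoint}. Recovering one factor of a convolution from a derivative of a joint Fourier transform is an idea from statistics, associated with Kotlarski~\cite{Kotlarski}.

Section II defines the observables and states the factorisation results on which we rely. The separation of the TMDs is derived in Section III, and the formula for the kernel in Section IV. Section V compares the results with fixed order QCD and with Gaussian extractions, and Section VI gives our conclusions. The ${\cal O}(\alpha_s)$ calculation is in the Appendix.

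\section{Formalism}

We take unpolarised beam and target, one-photon exchange and massless quarks, with the usual variables $x,y,z,Q^2$. We work in the Breit frame, with the third axis along the photon, $p^\pm=p^0\pm p^3$ and $q^\pm=\pm Q$. The rapidity $\eta=\frac12\ln(p^+/p^-)$ is positive in the current hemisphere, and we set $\bm q_T\equiv\bm P_T/z$.

For any function $O$ of the hadronic final state we define $\langle O\rangle$ by
\be
\frac{d\sigma[O]}{dx\,dQ^2\,dz}=\frac{2\pi\alpha^2}{(xs)^2}\,\frac{1+(1-y)^2}{y^2}\;\langle O\rangle\,.
\ee
Here each hadron $h$ is counted with weight $O$, $\bm P_T$ is integrated over, and the azimuth of the lepton plane is averaged. Dividing by the DIS cross section gives a weighted multiplicity; this factor cancels in the ratios below.

With the transforms
\be
\tf_q(x,b)=\int d^2\bm k_\perp\,e^{-i\bm b\cdot\bm k_\perp}f_{q/N}(x,k_\perp)\,,\qquad
\tD_q(z,b)=\int d^2\bm p_\perp\,e^{-i\bm b\cdot\bm p_\perp/z}D_{h/q}(z,p_\perp)\,,
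\ee
TMD factorisation reads~\cite{Collins,Bessel}
\be
M(b)\equiv\langle J_0(bq_T)\rangle=\sum_q H_q\,\tf_q(x,b;\zeta_F)\,\tD_q(z,b;\zeta_D)\,,\qquad \zeta_F\zeta_D=Q^4\,.
\label{M}
\ee
The sum runs over quarks and antiquarks, $H_q=e_q^2[1+{\cal O}(\alpha_s)]$, and the renormalisation scale $\mu$ is understood. The kernel $\tK$ is defined by
\be
\frac{\partial\ln\tf_q}{\partial\ln\sqrt{\zeta_F}}=\frac{\partial\ln\tD_q}{\partial\ln\sqrt{\zeta_D}}=\tK(b)\,.
\label{CS}
\ee
Let $\lambda$ be the larger of $1/(bQ)$ and $m/(zQ)$, with $m$ a hadronic mass. Relations between observables and TMDs will always be meant up to terms of order $\lambda$, modulo logarithms.

For any function $g(b)$ without zeros, the replacement
\be
\tf_q\to g(b)\,\tf_q\,,\qquad \tD_q\to\tD_q/g(b)
\label{gauge}
\ee
leaves Eqs.~(\ref{M}) and (\ref{CS}) unchanged for all $x$, $z$, $Q$, targets and hadrons. For Gaussians it includes $\avk\to\avk+\delta$, $\avp\to\avp-z^2\delta$. More precise multiplicities therefore cannot remove the ambiguity noted in Ref.~\cite{ABGMP}.

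We define the recoil as
\be
\bm R_T=\sum_a w(\eta_a)\,\bm p_{aT}\,,\qquad R_\parallel=\bm R_T\cdot\bm q_T/q_T\,,
\label{R}
\ee
where the sum includes all final hadrons, $h$ among them. The simplest weight is $w=\theta(\eta-\eta_0)$. More generally, $w$ can be any bounded real function with
\be
w=0\ \ (\eta<\eta_0-\Delta)\,,\qquad w=1\ \ (\eta>\eta_0+\Delta)\,,\qquad w(\eta_0+t)+w(\eta_0-t)=1\,,
\label{w}
\ee
where $\eta_0$ and $\Delta$ are of order one. In the parton model $\bm R_T=\bm k_\perp$. In QCD this equality fails event by event, since radiation and hadronisation carry momentum across $\eta_0$.

We shall use the following steps of the standard derivation of Eq.~(\ref{M}), given in Chapters 10, 12 and 13 of Ref.~\cite{Collins}. They refer to a frame in which $N$ and $h$ have no transverse momentum.
\begin{itemize}
\item[(a)] At small $q_T$ the leading regions of a cut graph consist of a hard vertex on each side of the cut and of target-collinear, current-collinear and soft subgraphs. Only the last three cross the cut.

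\item[(b)] Virtual momenta are deformed out of the Glauber region, away from the final state poles of the current jet. Ward identities then separate the subgraphs. Both operations are performed at fixed momenta of the final particles, and need no sum over cuts~\cite{diffr,CRS}. The Wilson lines of the soft factor are space-like and both future-pointing, as in $e^+e^-$ annihilation~\cite{CM}.

\item[(c)] Overlaps are removed by dividing each unsubtracted collinear factor, $U^F_q$ or $U^D_q$, by the soft factor $S$, so that
\be
M=\sum_qH_q\,\frac{U_q^F}{S}\,\frac{U_q^D}{S}\,S\,.
\label{sub}
\ee
The first quotient has only target-collinear leading regions, and the second only current-collinear ones.
\end{itemize}
We place the Wilson lines at rapidities $\eta_0\mp L$, along the vectors with $(+,-)$ components
\be
n_F=\big(-e^{2(\eta_0-L)},\,1\big)\,,\qquad n_D=\big(1,\,-e^{-2(\eta_0+L)}\big)\,.
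\ee
The factor $U^F_q$ contains the line $n_D$, $U^D_q$ contains $n_F$, and $S$ contains both. After ultraviolet renormalisation the TMDs are~\cite{Collins,EIS,BDK}
\be
\tf_q(x,b;Q^2e^{2\eta_0})=\lim_{L\to\infty}\frac{U_q^F(b)}{\sqrt{S(b)}}\,,\qquad
\tD_q(z,b;Q^2e^{-2\eta_0})=\lim_{L\to\infty}\frac{U_q^D(b)}{\sqrt{S(b)}}\,.
\label{def}
\ee
These statements hold to all orders of perturbation theory and, as in every TMD analysis, are taken to apply to the hadronic matrix elements. Our results have the same status. The only further input will be exact symmetries of QCD.

\section{Results}

\subsection{Factorisation with two impact parameters}

The joint distribution of $\bm q_T$ and $\bm R_T$ has the Fourier transform
\be
Z(\bm b_F,\bm b_D)=\big\langle\exp[-i\bm b_F\cdot\bm R_T-i\bm b_D\cdot(\bm q_T-\bm R_T)]\big\rangle\,.
\label{Zdef}
\ee
We show that, for $b_F$ and $b_D$ both much larger than $1/Q$,
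\be
Z(\bm b_F,\bm b_D)=B(\bm b_F,\bm b_D)\sum_qH_q\,\tf_q(x,b_F;Q^2e^{2\eta_0})\,\tD_q(z,b_D;Q^2e^{-2\eta_0})\,,
\label{Z}
\ee
where $B$ is independent of flavour, target, hadron, $x$, $z$, $Q$ and $\eta_0$, and satisfies
\be
B(\bm b,\bm b)=1\,,\qquad B(\bm b_F,\bm b_D)=B(\bm b_D,\bm b_F)\,.
\label{Bsym}
\ee

First we write the weight as a product over particles. The Lorentz transformation $p'^+=p^+$, $\bm p'_T=\bm p_T-(p^+/Q)\,\bm q_T$ leads to the frame of (a)--(c). Momentum conservation gives $\sum_a\bm p_{aT}=0$ and $\sum_ap_a^+=Q$, up to target mass terms. Hence
\be
\bm q_T=-\sum_a\bm p'_{aT}\,,\qquad \bm R_T=-\sum_a[1-w(\eta_a)]\,\bm p_{aT}\,.
\ee
Particles with $w\neq1$ have $p^+$ at most of order $\lambda Q$. In the second sum we may therefore use the primed frame, with a relative error of order $\lambda$. Dropping the primes, the weight in Eq.~(\ref{Zdef}) becomes
\be
\prod_a e^{i\bm\beta(\eta_a)\cdot\bm p_{aT}}\,,\qquad \bm\beta(\eta)=[1-w(\eta)]\,\bm b_F+w(\eta)\,\bm b_D\,.
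\label{beta}
\ee
This is the usual weight of TMD factorisation, with an impact parameter that depends on rapidity.

The weight (\ref{beta}) is unchanged by a collinear splitting or by the emission of a particle of vanishing momentum. It restricts both $\bm R_T$ and $\bm q_T$ to be of order $\lambda Q$, so it selects a subset of the events with small $q_T$. It thus introduces no leading region beyond those of (a). It depends only on final momenta, so step (b) is unaffected, and so is the purely virtual factor $H_q$. Being a product over particles, it splits into one factor for each subgraph, both in the graphs and in their overlap subtractions. Equation~(\ref{sub}) therefore holds for $Z$, with the weight inserted in every matrix element:
\be
Z=\sum_qH_q\,\frac{U_q^F[\bm\beta]}{S[\bm\beta]}\,\frac{U_q^D[\bm\beta]}{S[\bm\beta]}\,S[\bm\beta]\,.
\label{subbeta}
\ee
The chiral-odd term has been removed by the average over the lepton azimuth. In terms of the Wilson lines $W(n)$, running from the origin to infinity along $n$, the soft factor is
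\be
S[\bm\beta]=\frac1{N_c}\sum_X\ \prod_{a\in X}e^{i\bm\beta(\eta_a)\cdot\bm p_{aT}}\sum_{i,j}
\Big|\langle X,{\rm out}|\,[W^\dagger(n_D)W(n_F)]_{ij}\,|0\rangle\Big|^2\,.
\label{S}
\ee
For constant $\bm\beta=\bm b$ it reduces to $S(b)$.

By (c), contributions with particles at central or positive rapidity cancel in the first quotient of Eq.~(\ref{subbeta}). The remaining particles have $\eta<\eta_0-\Delta$, where $\bm\beta=\bm b_F$. This quotient thus equals $U_q^F(b_F)/S(b_F)$. In the same way the second one equals $U_q^D(b_D)/S(b_D)$. Using Eq.~(\ref{def}) we obtain Eq.~(\ref{Z}), with
\be
B(\bm b_F,\bm b_D)=\lim_{L\to\infty}\frac{S[\bm\beta]}{\sqrt{S(b_F)\,S(b_D)}}\,.
\label{B}
\ee
The limit exists because all other factors in Eq.~(\ref{Z}) have finite limits. The ultraviolet counterterm of $S$ does not depend on the weight and cancels in the ratio.

Equation~(\ref{B}) is a vacuum quantity, and it equals 1 for $\bm b_F=\bm b_D$. A longitudinal boost shifts the two lines and the function $w$ together, so $B$ does not depend on $\eta_0$.

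It remains to prove the symmetry. Consider the reflection
\be
(p^+,\,p^-,\,\bm p_T)\ \to\ (e^{2\eta_0}p^-,\,e^{-2\eta_0}p^+,\,\bm p_T)\,.
\ee
It is the product of parity, a rotation by $\pi$ about the third axis, and a boost. It maps out-states to out-states, sends $\eta$ to $2\eta_0-\eta$, and interchanges $n_F$ and $n_D$ up to positive factors. The operator in Eq.~(\ref{S}) becomes $W^\dagger(n_F)W(n_D)$.

Charge conjugation, $W\to W^*$, turns this into the transpose of $W^\dagger(n_D)W(n_F)$. There is no ordering problem, since all points of the two lines are at space-like separation. Transposition does not change the sum over $i,j$, and the weight is blind to charge. Therefore, for every $L$,
\be
S[\bm\beta(\eta)]=S[\bm\beta(2\eta_0-\eta)]\,.
\ee
By the last condition in Eq.~(\ref{w}), $\bm\beta(2\eta_0-\eta)$ is $\bm\beta(\eta)$ with $\bm b_F$ and $\bm b_D$ interchanged. This completes the derivation of Eqs.~(\ref{Z}) and (\ref{Bsym}). Notice that it was essential for both Wilson lines to point to the future.

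\subsection{The recoil-weighted multiplicity}

The function $B$ is not trivial. It contains the non-global logarithms~\cite{DS} of $b_F/b_D$ and the hadronisation effects at the boundary. For instance, an independent isotropic transfer of momentum $\bm\kappa$ across $\eta_0$ multiplies it by the average of $e^{-i(\bm b_F-\bm b_D)\cdot\bm\kappa}$. The distribution of $\bm R_T$ alone is therefore not the TMD-PDF.

However, $B$ drops out of the first moment of $\bm R_T$. On the diagonal $\bm b_F=\bm b_D$, the first of Eqs.~(\ref{Bsym}) says that the two gradients of $B$ add up to zero, and the second says that they are equal. Hence
\be
\frac{\partial B}{\partial\bm b_F}\bigg|_{\bm b_F=\bm b_D}=0\,.
\label{dB}
\ee
In other words, each side of the boundary carries exactly half of the gradient of $\ln S$. This is the share which Eq.~(\ref{def}) assigns to each TMD.

Differentiation with respect to $\bm b_F$ inserts one power of $\bm R_T$ in the same graphs, so we must check convergence at large $R_T$. A recoil of size $k\gg1/b$ at small $q_T$ requires transverse momenta of order $k$ or larger which cancel to within $1/b$. By phase space, such configurations are suppressed by $1/(bk)^2$, up to logarithms. One power of $k$ is thus integrable, the gradient in Eq.~(\ref{dB}) exists, and the region $k\sim Q$ contributes at most at relative order $\lambda$.

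Differentiating Eq.~(\ref{Z}) on the diagonal now gives
\be
-i\,\big\langle\bm R_T\,e^{-i\bm b\cdot\bm q_T}\big\rangle=\frac{\bm b}{b}\sum_qH_q\,\tf_q'\,\tD_q\,,
\ee
where a prime denotes $\partial/\partial b$. We contract with $\bm b/b$ and average over the direction of $\bm b$, using $\int_0^{2\pi}d\phi\,\cos\phi\,e^{-iu\cos\phi}=-2\pi iJ_1(u)$. The result is
\be
N(b;\eta_0)\equiv\big\langle R_\parallel\,J_1(bq_T)\big\rangle
=-\sum_qH_q\,\tf_q'(x,b;Q^2e^{2\eta_0})\,\tD_q(z,b;Q^2e^{-2\eta_0})\,.
\label{N}
\ee
It holds for every $w$ obeying Eq.~(\ref{w}). It contains no ingredient beyond those of Eq.~(\ref{M}), and is therefore known to the same logarithmic accuracy. Unlike $M$, it is not invariant under Eq.~(\ref{gauge}) unless $g$ is constant.

In momentum space, for $q_T\ll Q$, Eq.~(\ref{N}) reads
\be
\frac{d\langle R_\parallel\rangle}{d^2\bm P_T}=\sum_qH_q\int d^2\bm k_\perp\,d^2\bm p_\perp\,
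\delta^{(2)}(\bm P_T-z\bm k_\perp-\bm p_\perp)\,\frac{\bm k_\perp\cdot\bm P_T}{P_T}\,f_{q/N}(x,k_\perp)\,D_{h/q}(z,p_\perp)\,.
\label{Nmom}
\ee
The parton model identity $\bm R_T=\bm k_\perp$ thus survives in QCD for the average at fixed $\bm P_T$. This form can be used with the usual cuts on $P_T$.

\subsection{Extraction of the TMDs}

Suppose first that $M$ is a single product, $M=H\tf\tD$. This is the case when the transverse shapes are flavour independent, as in the reference fit of Ref.~\cite{ABGMP}.

It is also the case, with no assumption on the shapes, for the difference between $\pi^+$ and $\pi^-$ production~\cite{CL}. Isospin and charge conjugation leave a single fragmentation function, $\tD_v=\tD_{\pi^+/u}-\tD_{\pi^-/u}$. With $\tilde q_v=\tf_q-\tf_{\bar q}$ in the proton,
\be
M_p^{\pi^+-\pi^-}=(H_u\tilde u_v-H_d\tilde d_v)\,\tD_v\,,\qquad
M_n^{\pi^+-\pi^-}=(H_u\tilde d_v-H_d\tilde u_v)\,\tD_v\,.
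\ee
The combinations $H_uM_p+H_dM_n$ and $H_dM_p+H_uM_n$ isolate $\tilde u_v\tD_v$ and $\tilde d_v\tD_v$. Here $H_u/H_d=4$ up to ${\cal O}(\alpha_s^3)$. The same combinations apply to $N$ and $Z$.

In any such channel, on an interval of $b$ where $M\neq0$, Eqs.~(\ref{M}) and (\ref{N}) give
\be
\frac{\tf(x,b)}{\tf(x,b_0)}=\exp\left[-\int_{b_0}^bdb'\,\frac{N(b')}{M(b')}\right],\qquad
\frac{\tD(z,b)}{\tD(z,b_0)}=\frac{M(b)}{M(b_0)}\,\frac{\tf(x,b_0)}{\tf(x,b)}\,.
\label{scalar}
\ee
The right-hand sides contain only data. Collinear PDFs and FFs are not needed for the shapes. A normalisation factor common to $M$ and $N$, such as the one introduced for the COMPASS data in Ref.~\cite{ABGMP}, cancels.

The two widths become separately measurable functions of $b$,
\be
\avk_b\equiv-\frac2b\frac{\tf'}{\tf}=\frac2b\,\frac{\langle R_\parallel J_1(bq_T)\rangle}{\langle J_0(bq_T)\rangle}\,,\qquad
\avp_b\equiv-\frac{2z^2}b\frac{\tD'}{\tD}=\frac{2z^2}b\,\frac{\langle(q_T-R_\parallel)J_1(bq_T)\rangle}{\langle J_0(bq_T)\rangle}\,.
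\label{widths}
\ee
For Gaussian TMDs they are constant and equal to $\avk$ and $\avp$. Whatever the shapes, the first must be independent of $z$ and the second of $x$, which tests factorisation.

If the full distribution in $\bm R_T$ is measured, the integration in Eq.~(\ref{scalar}) can be avoided. From Eqs.~(\ref{Z}) and (\ref{Bsym}),
\be
\left[\frac{\tf(x,b_1)}{\tf(x,b_2)}\right]^2=\frac{Z(\bm b_1,\bm b_1)\,Z(\bm b_1,\bm b_2)}{Z(\bm b_2,\bm b_2)\,Z(\bm b_2,\bm b_1)}\,.
\ee

Let us now allow an arbitrary flavour dependence, with $n$ quark and antiquark flavours. At fixed $Q$ and $\eta_0$, choose $n$ pairs (target, $x$), labelled by $i$, and $n$ pairs (hadron, $z$), labelled by $j$. Define the matrices $\mathsf F_{iq}=\tf_q$ and $\mathsf D_{qj}=H_q\tD_q$. The data form the matrices
\be
\mathsf M=\mathsf F\,\mathsf D\,,\qquad \mathsf N=-\mathsf F'\,\mathsf D\,.
\ee
On any interval where $\mathsf M$ is invertible, a condition which can be checked on the data, we can eliminate $\mathsf D$:
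\be
\mathsf F'=-\mathsf N\,\mathsf M^{-1}\,\mathsf F\,.
\ee
This linear equation has the unique solution
\be
\mathsf F(b)={\cal P}\exp\left[-\int_{b_0}^bdb'\,\mathsf N(b')\,\mathsf M^{-1}(b')\right]\mathsf F(b_0)\,,\qquad
\mathsf D(b)=\mathsf F^{-1}(b)\,\mathsf M(b)\,,
\label{matrix}
\ee
where ${\cal P}$ orders the factors, with those closest to $b$ on the left. The TMDs at any other $x$ or $z$ follow from the corresponding row or column of multiplicities, by applying $\mathsf D^{-1}$ or $\mathsf F^{-1}$.

The multiplicities alone are invariant under $\mathsf F\to\mathsf F\mathsf G(b)$, $\mathsf D\to\mathsf G^{-1}(b)\mathsf D$, for an arbitrary invertible matrix function $\mathsf G$. Equation~(\ref{matrix}) reduces this freedom to one constant matrix. That matrix is fixed by choosing $1/Q\ll b_0\ll1/\Lambda_{\rm QCD}$, where the operator product expansion gives $\mathsf F(b_0)$ in terms of collinear PDFs~\cite{Collins,AR}.

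\section{Scale evolution}

In Eq.~(\ref{M}) the division of $Q^4$ into $\zeta_F$ and $\zeta_D$ is a convention. In Eqs.~(\ref{Z}) and (\ref{N}) it is set by the rapidity $\eta_0$ chosen in the analysis. Moving the boundary therefore evolves the TMDs at fixed $Q$.

By Eq.~(\ref{CS}), shifting $\eta_0$ from zero multiplies every $\tf_q$ by $e^{\eta_0\tK(b)}$ and every $\tD_q$ by $e^{-\eta_0\tK(b)}$. Inserting these factors in Eq.~(\ref{N}) gives $N(b;\eta_0)=N(b;0)-\eta_0\tK'(b)M(b)$. For two positions of the boundary we thus find
\be
\frac{\partial\tK(b)}{\partial b}=-\frac{1}{\eta_2-\eta_1}\,\frac{N(b;\eta_2)-N(b;\eta_1)}{M(b)}\,.
\label{kernel}
\ee
For sharp boundaries and $\eta_1<\eta_2$, the difference $N(b;\eta_1)-N(b;\eta_2)$ involves only the transverse momentum deposited between them. The derivative of the Collins--Soper kernel is the Bessel-weighted flow of transverse momentum per unit rapidity. Similarly, since $B$ does not depend on $\eta_0$, Eq.~(\ref{Z}) gives
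\be
\frac{\partial}{\partial\eta_0}\ln Z(\bm b_F,\bm b_D)=\tK(b_F)-\tK(b_D)\,.
\ee

Equation~(\ref{kernel}) needs no flavour separation, no hard factor and no knowledge of the TMDs. Since $\tK'$ does not depend on $\mu$, the numerator and the denominator may each be summed over hadrons and targets, and over bins of $x$, $z$ and $Q^2$. The additive constant in $\tK$, which carries its $\mu$ dependence, is fixed by perturbation theory at small $b$. The linearity of $N$ in $\eta_0$ shows, from the data themselves, whether the leading power regime has been reached.

If the scale dependence is modelled by a logarithmic term in the width, as in Ref.~\cite{ABGMP}, and written as $\avk=g_1+g_2\ln(\zeta_F/Q_0^2)$, then $\tK'=-g_2b$. In this case $2g_2$ is simply the slope of $\avk_b$ in $\eta_0$.

\section{Comparison with fixed order QCD and previous extractions}

For $q_T\gg\Lambda_{\rm QCD}$ the recoil-weighted cross section can be computed in collinear factorisation, without using Section III. Let $\zeta_F=Q^2e^{2\eta_0}$, and let $f(x)$ and $D(z)$ be the collinear functions. In the Appendix we obtain, at ${\cal O}(\alpha_s)$,
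\begin{align}
\frac{d\langle R_\parallel\rangle}{d^2\bm q_T}=\frac{\alpha_s}{2\pi^2q_T}\sum_qe_q^2\bigg\{
&D_q\left[(P\otimes f)_q+C_Ff_q\left(\ln\frac{\zeta_F}{q_T^2}-\frac32\right)\right]\nonumber\\
&+\frac{q_T}{Q}\big(m_+A_q^D-m_-A_q^F\big)+{\cal O}\Big(\frac{q_T^2}{Q^2}\ln\frac Q{q_T}\Big)\bigg\}\,.
\label{FO}
\end{align}
Here $(P\otimes f)_q=P_{qq}\otimes f_q+P_{qg}\otimes f_g$ contains the usual splitting functions, $m_\pm=\int dw(\eta)\,e^{\pm\eta}$, and
\be
A_q^F=D_q\big[2C_F(x\,\partial_xf_q-f_q)+T_Rf_g\big]\,,\qquad
A_q^D=C_Ff_q\big[2z\,\partial_zD_q-4D_q+D_g\big]\,.
\label{A}
\ee

\begin{itemize}
\item
The first line of Eq.~(\ref{FO}) is $q_T\sum_qe_q^2f_{q/N}(x,q_T;\zeta_F)D_q(z)$, with the known one-loop tail of the TMD-PDF~\cite{Collins,AR}. This is what Eq.~(\ref{Nmom}) predicts, including the value of $\zeta_F$ and the constant $-3/2$. The tail of the TMD-FF, which is present in the ordinary multiplicity, is absent. Moreover, with $\int_0^\infty dq_T\,J_1(bq_T)=1/b$, the slope in $\eta_0$ gives $\tK'=-2\alpha_sC_F/(\pi b)$ through Eq.~(\ref{kernel}). This is the correct one-loop value.

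\item
A single sharp boundary has corrections linear in $q_T/Q$. They can be removed. By Eq.~(\ref{w}), $m_\pm=e^{\pm\eta_0}\int dw\,\cosh(\eta-\eta_0)$, so one condition makes both vanish. If $\bm R_T(\eta)$ is the recoil for a sharp boundary at $\eta$, the combination
\be
\bm R_T=5\,\bm R_T(\eta_0)-2\,\bm R_T(\eta_0+\ln2)-2\,\bm R_T(\eta_0-\ln2)
\label{improved}
\ee
obeys Eq.~(\ref{w}) and has $m_\pm=0$, because $\cosh(\ln2)=5/4$. The corrections to Eq.~(\ref{Nmom}) are then quadratic at ${\cal O}(\alpha_s)$, for any PDFs and FFs and any $\eta_0$. We have not shown that this cancellation persists at higher orders, or for hadronisation corrections.

\item
For Gaussian TMDs, Eq.~(\ref{Nmom}) gives the mean recoil at fixed $P_T$,
\be
\overline{R}_\parallel=\frac{z\,\avk}{\avPT}\,P_T\,,\qquad \avPT=\avp+z^2\avk\,.
\ee
Compare the values $(\avk,\avp)=(0.57,\,0.12)$ GeV$^2$ of Ref.~\cite{ABGMP} with the earlier values $(0.25,\,0.20)$ GeV$^2$ of Ref.~\cite{A2005}. At $z=0.5$ both give $\avPT=0.2625$ GeV$^2$, and hence identical multiplicities. They give $\overline R_\parallel/P_T=1.09$ and $0.48$ respectively.

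\item
Reference~\cite{ABGMP} suggested separating the widths through the Cahn effect~\cite{Cahn}. In the parton model the $\cos\phi_h$ modulation indeed contains the convolution in Eq.~(\ref{Nmom}). It is, however, suppressed by $1/Q$, and in QCD it also contains unknown quark--gluon correlators of the same order~\cite{twist3}. The recoil measures this convolution alone, at leading power.
\end{itemize}

\section{Conclusions}

We have studied SIDIS multiplicities weighted with the transverse momentum recoil above a rapidity $\eta_0$, and found the following.

\begin{itemize}
\item
{\it Separation of the TMDs.} The joint distribution of hadron momentum and recoil factorises into the standard TMDs and a symmetric vacuum factor. This factor does not contribute to the mean recoil, to any order in $\alpha_s$. Equations~(\ref{scalar}) and (\ref{matrix}) then give the TMD-PDFs and TMD-FFs separately, with arbitrary dependence on $b$, $x$, $z$ and flavour. They need only SIDIS data and the distributions at one perturbative value of $b$.

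\item
{\it Scale evolution.} Equation~(\ref{kernel}) gives the Collins--Soper kernel, up to its perturbative constant, from a ratio of averages over the same events. No lever arm in $Q^2$ is required.

\item
{\it Experimental requirements.} The sum in Eq.~(\ref{R}) must include neutral hadrons, but the target fragments need not be detected. Since $N$ is linear in the momenta, a smearing of zero mean in their measurement does not bias it. QED radiation, which displaces the photon axis, must be corrected for as usual.

\item
{\it Limitations.} The results hold at leading power and require the boundary to be well separated in rapidity from both $h$ and the target fragments. At HERMES and COMPASS values of $Q^2$ this condition is marginal at best, and the published multiplicities do not contain the recoil. We have therefore obtained no new numerical values for the widths. The natural applications are to HERA data and to the Electron--Ion Collider.
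\end{itemize}

\appendix
\section{The recoil at order $\alpha_s$}

At this order there are two final partons, with opposite transverse momenta. Let parton 1 fragment into $h$, and let $\hx,\hz$ be the partonic analogues of $x,z$. Then
\be
p_1^+=\hz Q\,,\qquad p_2^+=(1-\hz)Q\,,\qquad p_{1T}=p_{2T}=\hz q_T\,,\qquad
\epsilon^2\equiv\frac{q_T^2}{Q^2}=\frac{(1-\hx)(1-\hz)}{\hx\hz}\,.
\ee
Parton 1 has rapidity $\ln(1/\epsilon)$, where $w=1$ for small $\epsilon$. If $\eta$ is the rapidity of parton 2,
\be
R_\parallel=\hz q_T\,[1-w(\eta)]\,,\qquad
a\equiv\frac{1-\hx}{\hx}=\epsilon e^{-\eta}\,,\qquad c\equiv\frac{1-\hz}{\hz}=\epsilon e^{\eta}\,.
\ee

For a transverse photon the cross section is~\cite{BBDM}
\be
\frac{d\langle O\rangle}{d^2\bm q_T}=\frac{\alpha_s}{2\pi^2}\sum_qe_q^2\int\frac{d\hx}{\hx}\frac{d\hz}{\hz}\,
\delta(q_T^2-Q^2ac)\;O\;\big[c_{qq}f_qD_q+c_{qg}f_qD_g+c_{gq}f_gD_q\big]\,,
\ee
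with the PDFs evaluated at $x/\hx$, the FFs at $z/\hz$, and
\begin{align}
c_{qq}(\hx,\hz)&=C_F\left[\frac{1+\hx^2\hz^2}{(1-\hx)(1-\hz)}+(1-\hx)(1-\hz)\right],\qquad c_{qg}(\hx,\hz)=c_{qq}(\hx,1-\hz)\,,\nonumber\\
c_{gq}(\hx,\hz)&=T_R\,\frac{[\hx^2+(1-\hx)^2][\hz^2+(1-\hz)^2]}{\hz(1-\hz)}\,.
\end{align}
The measure is $(d\hx/\hx)(d\hz/\hz)=(1-\hx)(1-\hz)\,d\ln(ac)\,d\eta$. The coefficients for a longitudinal photon are bounded, and $(1-\hx)(1-\hz)=\hx\hz\epsilon^2$, so they contribute only at order $\epsilon^2\ln\epsilon$. Integrating over $\ln(ac)$ we find
\be
\frac{d\langle R_\parallel\rangle}{d^2\bm q_T}=\frac{\alpha_s}{2\pi^2q_T}\sum_qe_q^2\int d\eta\,[1-w(\eta)]\,\Phi_q(a,c)\,,
\label{exact}
\ee
where
\begin{align}
\Phi_q={}&C_F\,\hz\,\big[1+\hx^2\hz^2+(1-\hx)^2(1-\hz)^2\big]f_qD_q
+C_F(1-\hz)\big[1+\hx^2(1-\hz)^2+(1-\hx)^2\hz^2\big]f_qD_g\nonumber\\
&+T_R(1-\hx)\big[\hx^2+(1-\hx)^2\big]\big[\hz^2+(1-\hz)^2\big]f_gD_q\,.
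\end{align}
In these variables $\hx=1/(1+a)$, $\hz=1/(1+c)$, and the arguments of $f$ and $D$ are $x(1+a)$ and $z(1+c)$. The function $\Phi_q$ is smooth near $a=c=0$ and vanishes for $a>(1-x)/x$. Direct differentiation gives
\be
\Phi_q(0,0)=2C_Ff_q(x)D_q(z)\,,\qquad \partial_a\Phi_q(0,0)=A_q^F\,,\qquad \partial_c\Phi_q(0,0)=A_q^D\,,
\ee
with $A_q^{F}$ and $A_q^{D}$ as in Eq.~(\ref{A}).

Take first a sharp boundary at $\eta_s$, and set $a_s=\epsilon e^{-\eta_s}$, $c_s=\epsilon e^{\eta_s}$. In the integration region $c\le c_s$, so we expand $\Phi_q(a,c)=\Phi_q(a,0)+c\,\partial_c\Phi_q(a,0)+{\cal O}(c^2)$. The first term gives
\begin{align}
\int_{a_s}^\infty\frac{da}a\,\Phi_q(a,0)&=D_q(z)\int_x^{1/(1+a_s)}\frac{d\hx}{\hx}
\left\{C_F\frac{1+\hx^2}{1-\hx}\,f_q\Big(\frac x{\hx}\Big)+T_R\big[\hx^2+(1-\hx)^2\big]f_g\Big(\frac x{\hx}\Big)\right\}\nonumber\\
&=D_q\left[(P\otimes f)_q+C_Ff_q\left(2\ln\frac1{a_s}-\frac32\right)\right]-a_sA_q^F+{\cal O}(a_s^2)\,.
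\end{align}
The terms which survive as $a_s\to0$ follow from $P_{qq}=C_F[(1+\hx^2)/(1-\hx)_++\frac32\delta(1-\hx)]$. The linear term follows by differentiating the left-hand side with respect to $a_s$.

In the second term of the expansion, replacing $\partial_c\Phi_q(a,0)$ by $\partial_c\Phi_q(0,0)$ changes the integrand by ${\cal O}(ac)={\cal O}(\epsilon^2)$, over a range of $\eta$ of order $\ln(1/\epsilon)$. This term therefore gives $c_sA_q^D+{\cal O}(\epsilon^2\ln\epsilon)$. The remainder of the expansion gives ${\cal O}(c_s^2)$.

A general weight is a superposition of sharp ones, $1-w(\eta)=\int dw(\eta_s)\,\theta(\eta_s-\eta)$. Equation~(\ref{w}) implies $\int dw=1$ and $\int dw(\eta_s)\,\eta_s=\eta_0$. Averaging the above terms over $\eta_s$ and inserting them in Eq.~(\ref{exact}) gives Eq.~(\ref{FO}).

\end{document}
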